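\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Xt}{\widetilde{X}}

\begin{document}

\title[Campedelli surfaces with torsion $\Z/3\Z$]{A unirational moduli component of numerical Campedelli surfaces with torsion $\Z/3\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize a six dimensional irreducible component of the moduli space of minimal surfaces of general type with $p_g=0$, $K^2=2$ and algebraic fundamental group $\Z/3\Z$. The base points of the canonical pencil of the triple cover determine two points on a fixed rational cubic threefold. We show that these points can be chosen independently and that they determine the surface through a system of linear equations. Hence the component is unirational. The proof combines the residue theorem with $\Q$-Gorenstein deformations of an explicit elliptic surface in which two $(-4)$-curves are contracted. We also show that the component is covered by rational curves joining two degenerations to numerical Godeaux surfaces.
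\end{abstract}

\maketitle

\section{Introduction}

A long-standing aim of surface theory is to describe the moduli of minimal complex surfaces of general type with $p_g=0$. This paper concerns \emph{numerical Campedelli surfaces}, the case $K^2=2$. Every component of their moduli space has dimension at least $6$, and by a theorem of Reid their algebraic fundamental group $\pi_1^{\mathrm{alg}}$ has order at most $9$; see \cite[VII.10]{BHPV} and the survey Bauer--Catanese--Pignatelli~\cite{BCP}.

When the group is large, one can study the surface through the many canonical sections of its \'etale cover. In this way the surfaces with groups of order $9$ and $8$ were classified by Mendes Lopes--Pardini~\cite{MP} and Mendes Lopes--Pardini--Reid~\cite{MPR}, and families with groups of order $6$ and $5$ were written down by Neves--Papadakis~\cite{NP} and Catanese~\cite{Catanese}. Much less is known about the smallest groups. Y.~Lee--J.~Park~\cite{LP07,LP09} obtained simply connected examples, and examples with $H_1=\Z/2\Z$ and $\Z/3\Z$, by $\Q$-Gorenstein smoothing. The group $\Z/3\Z$ also occurs for a quotient of a product of curves; Bauer--Catanese--Grunewald--Pignatelli~\cite{BCGP}. H.~Park--D.~Shin--Urz\'ua~\cite{PSU} constructed simply connected examples with an involution inside a smooth six dimensional deformation space, and pointed to $\Z/3\Z$ as a case to study next. The smoothing method describes a small neighborhood of a boundary point of the moduli space. It gives neither equations for the smooth surfaces nor information on the global geometry of the component.

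For numerical Godeaux surfaces ($K^2=1$), explicit descriptions of whole components were given by Reid~\cite{Reid} for torsion of order at least $3$, by Dias--Rito~\cite{DR} for order $2$, and by Schreyer--Stenger~\cite{SS} in the simply connected case. Szab\'o~\cite{Szabo} recently used the last description to find Godeaux surfaces whose covers, branched at rational double points as in \cite{PSU}, are simply connected with $p_g=0$ and $K^2=5,6$.

We give a description of this kind for Campedelli surfaces with group $\Z/3\Z$. Let $H\subset\PP^4$ be the cubic threefold
\begin{equation}\label{eq:H}
h:=p^3+q^3+r^3-3pqr-abr=0 .
\end{equation}
It is rational, because $h$ is linear in $a$.

\begin{maintheorem}[Corollaries~\ref{cor:main} and \ref{cor:lines}, Proposition~\ref{prop:pi1}]
The moduli space of numerical Campedelli surfaces has a six dimensional irreducible component $\mathfrak{M}$, whose surfaces have $\pi_1^{\mathrm{alg}}=\Z/3\Z$, with the following properties.

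\textup{(a)} There is an explicit dominant, generically finite rational map $H\times H\dashrightarrow\mathfrak{M}$. In particular $\mathfrak{M}$ is unirational.

\textup{(b)} A general member of $\mathfrak{M}$ lies in a family over a rational curve with two degenerate members which have one singularity $\frac14(1,1)$, apart from rational double points. Their minimal resolutions are numerical Godeaux surfaces with torsion $\Z/3\Z$.
\end{maintheorem}

We know of no earlier parametrization of a component of Campedelli surfaces with a group of order at most $3$. The theorem falls short of a classification. We do not prove that $\mathfrak{M}$ is the only component with group $\Z/3\Z$, or that it contains the examples of \cite{BCGP,LP09}, and we do not compute the topological fundamental group.

The proof goes as follows. The canonical pencil of the triple cover has six base points. We expand the bicanonical sections to second order at these points. The residue theorem imposes equations on the coefficients, and the equations are linear in the second order terms; Proposition~\ref{prop:residue}. Under an open condition the coefficients determine the surface; Theorem~\ref{thm:torelli}. All of this remains true when a base point becomes a singularity $\frac14(1,1)$. We construct one such singular surface explicitly, and check that at the corresponding point the solution space is smooth of the smallest dimension allowed by deformation theory. It follows that all nearby solutions come from surfaces; Theorem~\ref{thm:open}. This count takes the place of the vanishing of $H^2(\mathcal{T})$ in \cite{LP07,PSU}.

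Three earlier ideas should be credited. Schreyer--Stenger~\cite{SS} build Godeaux surfaces from first order data at the base points of the bicanonical pencil, followed by a linear second step. Farkas--Verra~\cite{FV} describe odd spin curves of low genus as linear extensions of a cluster of tangent vectors, with nodal elliptic curves as degenerations; our canonical curves are odd spin curves of genus $7$. Coughlan--Urz\'ua~\cite{CU} study the degeneration of Godeaux surfaces with torsion $\Z/3\Z$ to an elliptic surface with one contracted $(-4)$-curve.

\subsection*{Notations}
We work over $\C$, and $\omega$ is a primitive cube root of unity. Indices of vectors with three entries are taken modulo $3$. For $Z=(Z_0,Z_1,Z_2)$ put
\[
e_\alpha(Z)=Z_\alpha^2-Z_{\alpha+1}Z_{\alpha+2},\qquad E(Z)=Z_0^3+Z_1^3+Z_2^3-3Z_0Z_1Z_2 ,
\]
and let $[v,V]_\alpha=2v_\alpha V_\alpha-v_{\alpha+1}V_{\alpha+2}-v_{\alpha+2}V_{\alpha+1}$ be the polarization of $e_\alpha$. If $Z_\beta=\sum_j\omega^{-\beta j}z_j$, then
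\begin{equation}\label{eq:fourier}
e_\alpha(Z)=3\sum_k\omega^{\alpha k}z_{k+1}z_{k+2},\qquad E(Z)=27z_0z_1z_2 .
\end{equation}
A bar over a letter is a label and does not mean complex conjugation.

\section{An elliptic surface with six disjoint $(-4)$-curves}\label{sec:example}

In this section we construct the singular surface $X_0$ which will be deformed. It was found by solving the equations of Section~\ref{sec:pencil}, but the verification does not use them.

\subsection{The elliptic surface $S$}
Let $z_0,z_1,z_2$ be affine coordinates on $(\PP^1)^3$, let $Z_\beta=\sum_j\omega^{-\beta j}z_j$, and write $e_\alpha=e_\alpha(Z)$. Put
\begin{align*}
G_2={}&te_0+e_1+t^2e_2+45t^2Z_0-45t^3Z_1+12(t-t^4)Z_2-(416t^6+144t^3+137),\\
G_3={}&E(Z)+45te_0-45e_1-697t^2Z_0+(55-752t^3)Z_1-(385t+312t^4)Z_2\\
&-(3008t^6+917t^3-3925).
\end{align*}
By \eqref{eq:fourier} both have degree one in each $z_j$. With $t=x_1/x_2$ and $z_j=y_j/x_2^2$ they become homogeneous of degree $6$, where $\deg x_i=1$ and $\deg y_j=2$. The homogeneous forms are invariant under
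\[
g\colon\quad x_1\mapsto\omega x_1,\quad x_2\mapsto\omega^2x_2,\quad y_j\mapsto y_{j+1}.
\]
So $G_2=G_3=0$ is a $g$-invariant subscheme of a $(\PP^1)^3$-bundle over $\PP^1$.

\begin{lemma}\label{lem:fibers}
Its fibers over $t=0$ and $t=\infty$ are smooth curves of genus one on which $g$ acts freely.
\end{lemma}

\begin{proof}
For $t=0$ the equations are
\[
Z_0Z_2=Z_1^2-137,\qquad Z_0^3+Z_2^3=2(Z_1^3-233Z_1+1120).
\]
The $g$-invariant functions $z=Z_1$ and $\eta=(Z_0^3-Z_2^3)/2$ map this curve onto
\[
\eta^2=(z^3-233z+1120)^2-(z^2-137)^3 .
\]
The right side is a quartic. It reduces to $2z(z^3+z^2+2z+1)$ modulo $3$, so it has distinct roots. For $t=\infty$ we set $x_1=1$, $x_2=0$ and $Z_2=2z+6$, and find
\[
Z_0Z_1=4(z^2-113),\qquad Z_0^3+Z_1^3=16(z^3-144z-217).
\]
The quartic $(z^3-144z-217)^2-(z^2-113)^3$ reduces to $z^4+z^3+4z^2+z+1$ modulo $5$, and again has distinct roots.

Each of the two fibers is a complete intersection curve with $h^0(\OO)=1$ and trivial dualizing sheaf. By the above it has a component of positive geometric genus. A nonzero regular $1$-form on the normalization of this component is a section of the dualizing sheaf, hence generates it. So the fiber equals this normalization. Finally $g$ acts nontrivially with a quotient of genus one, hence freely.
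\end{proof}

Let $S\to\PP^1$ be the relatively minimal elliptic surface with generic fiber $G_2=G_3=0$, and let $F$ be a fiber. By the lemma $g$ acts freely on $S$.

\subsection{Six bisections}
The function $z_0$ has degree two on the generic fiber. Its poles form a bisection $B_{Q_0}$, on which
\begin{equation}\label{eq:BQ}
\begin{gathered}
3(\omega^{-\alpha}z_1+\omega^{-2\alpha}z_2)_\alpha=(-6t^2-39t,\,-6t^2-12t,\,12t^2+51t)+(t+1,\,-t,\,-1)\,\xi,\\
\xi^2=204t^2-100t-55 .
\end{gathered}
\end{equation}
Substitution in $G_2$ and $G_3$ shows that for $\theta=\omega^l$ there is also a bisection $B_{P_l}$ given by
\begin{equation}\label{eq:BP}
\begin{gathered}
Z=(12\theta-4\theta^2t^2,\ 20\theta^2t-24\theta t^2,\ 8\theta^2-6\theta t)+(t,\,1,\,2\theta t)\,\xi,\\
\xi^2=128\theta t^2-312\theta^2t+233 .
\end{gathered}
\end{equation}
Let $B_{Q_j}$ be the bisection $z_j=\infty$. The six bisections form two orbits of $g$.

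\begin{proposition}\label{prop:S}
We have $\chi(\OO_S)=3$, $q(S)=0$ and $K_S\sim F$. The six bisections are disjoint smooth rational curves of self-intersection $-4$.
\end{proposition}

\begin{proof}
Multiple fibers would occur in orbits of three, and $B_{Q_0}\to\PP^1$ would ramify over each of them. So there are none. Since $g$ acts freely, $3$ divides $\chi(\OO_S)$. If $\chi(\OO_S)$ were $0$, then $S$ would be a product and would have no irreducible rational bisection. Hence $\chi(\OO_S)\ge3$.

The resultant of $G_2,G_3$ with respect to $z_2$ is quadratic in $z_1$. Its discriminant is Cayley's hyperdeterminant, so it does not change if the roles of $z_1$ and $z_2$ are exchanged. It is a quartic in $y_0$, homogeneous of degree $16$. At $t=1$ we have $G_3=3z_0G_2$ with $G_2$ independent of $z_0$. By the symmetry $g$, at each root of $t^3-1$ one of the two resultants vanishes identically. So the discriminant is $(x_1^3-x_2^3)^2f$ with $f$ of degree $10$.

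Thus $S$ is birational to the double cover $\eta^2=f(x_1,x_2,y_0)$ of the Hirzebruch surface $\mathbb{F}_2$. This cover has $\chi(\OO)=3$, and its canonical class is a fiber. A multiple factor of $f$, or a singularity other than a rational double point, would give $\chi(\OO_S)<3$. So $S$ is the minimal resolution of the cover, $K_S\sim F$ and $q(S)=0$.

The preimage of the negative section of $\mathbb{F}_2$ is $B_{Q_0}$. It is smooth, because the leading coefficient of $f$ is a quadratic form, which must be proportional to the one in \eqref{eq:BQ}. In particular $y_0$ is infinite at every point of $B_{Q_0}$ and regular elsewhere. Now \eqref{eq:BQ} and \eqref{eq:BP} show that $B_{Q_j}$ meets no other bisection, and that $B_{P_l}$ is smooth. Adjunction gives the self-intersections.

By symmetry it remains to show $B_{P_1}\cap B_{P_2}=\varnothing$. At $t=\infty$ these curves are separated by $Z_1=-24\theta$. For finite $t$ we have on $B_{P_l}$
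\[
Z_0-tZ_1=12\theta(1+2t^3)-24\theta^2t^2,\qquad Z_2-2\theta tZ_1=8\theta^2-6\theta t-40t^2+48\theta^2t^3 .
\]
At a common point these hold for $\theta=\omega$ and $\theta=\omega^2$. The first gives $2t^3+2t^2+1=0$, and the second then gives $Z_1=16t^2-8t+3$. Hence $\xi=16t^2+12t+3+\theta(24t^2+20t)$. The difference of the two equations for $\xi^2$ reduces, modulo the cubic, to $t(2t-3)(t+3)=0$. This has no root in common with the cubic.
\end{proof}

\subsection{The stable model}
The divisor $F+\frac12\sum B_i$ is nef and big. It has degree zero exactly on the six $B_i$ and on the $(-2)$-curves in fibers which are disjoint from them. Let $\Xt_0$ be the contraction of these curves. It has six singularities $\frac14(1,1)$, possibly some rational double points, and ample canonical class with $K^2=6$. The quotient $X_0=\Xt_0/g$ is a stable surface in the sense of Koll\'ar--Shepherd-Barron~\cite{KSB} with $K^2=2$ and $p_g=q=0$.

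\section{The base points of the canonical pencil}\label{sec:pencil}

Let $\Xt$ be a normal projective surface with $K$ ample, $p_g=2$ and $q=0$. We call it \emph{admissible} if the base locus of $|K|$ consists of six points, $\Xt$ has only rational double points elsewhere, and each base point is one of the following:
\begin{itemize}
\item a smooth point at which two canonical curves meet transversally;
\item a point $\frac14(1,1)$ on whose index one cover two canonical curves meet with multiplicity two.
\end{itemize}
Then $K^2=6$. The canonical pencil of the minimal resolution has no fixed part, so the resolution has nef canonical class. The surface $\Xt_0$ is admissible.

\subsection{The residue identities}
Let $x_1,x_2$ be a basis of $H^0(K)$. The Koszul complex
\[
0\to\OO\to\OO(K)^2\to\OO(2K)\to\C^6\to0
\]
is exact; at a singular base point, take invariants on the index one cover. By Serre duality $H^1(K)=0$ and $H^2(\OO)\to H^2(K)^2$ is an isomorphism. So $2K$ has no higher cohomology, and evaluation at the base points gives $H^0(2K)/S^2H^0(K)\cong\C^6$. For each base point $i$ we choose $y_i\in H^0(2K)$ which is nonzero at $i$ and vanishes at the other five.

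Near a base point $l$, take the double cover on which $y_l$ has a square root. Call a function on it even or odd according to the covering involution. The functions $s_i=x_i/\sqrt{y_l}$ are odd, and the ring of the cover is free of rank two over $\C\{s_1,s_2\}$. Choose an odd generator $\zeta$ of its trace zero part. Then $\sqrt{y_l}=\epsilon\,ds_1\wedge ds_2/\zeta$ for an even unit $\epsilon$, and we scale $\zeta$ so that $\epsilon(l)=1$. By parity,
\begin{equation}\label{eq:expansion}
\zeta^2=\lambda_l+O(s^2),\qquad \frac{y_j}{y_l}=\bigl(n_{jl}(s)+O(s^4)\bigr)+\bigl(m_{jl}(s)+O(s^3)\bigr)\zeta\quad(j\neq l).
\end{equation}
Here $\lambda_l$ is a constant, $m_{jl}$ is a linear form, and $n_{jl}$ is a quadratic form. They do not depend on the remaining choice of $\zeta$, and we regard them as forms in $x_1,x_2$. The point $l$ is smooth if and only if $\lambda_l\ne0$.

The construction works in $\Q$-Gorenstein families, since these deform the index one cover. It shows that admissibility is an open condition, and that $\lambda,m,n$ are regular functions of the surface and the chosen sections.

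\begin{proposition}\label{prop:residue}
We have $m_{ij}=-m_{ji}$, and for any three distinct base points $i,j,k$,
\begin{equation}\label{eq:residue}
\sum_{\mathrm{cyclic}}(m_{ji}n_{ki}+m_{ki}n_{ji})+\sum_{l\ne i,j,k}\lambda_l\,m_{il}m_{jl}m_{kl}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma\in H^0((d+3)K)$ with $d$ odd. The meromorphic $2$-form $\sigma/\bigl((x_1-tx_2)x_2^{d+1}\bigr)$ has a Poincar\'e residue on the general canonical curve $x_1=tx_2$, with poles only at the base points. On the double cover near $l$ this residue is $f\epsilon\,ds_2/(\zeta s_2^{d+1})$, where $f=\sigma/y_l^{(d+3)/2}$. Let $\rho_l(\sigma)$ be the part of degree $d$ in $s$ of the coefficient of $\zeta$ in $f\epsilon$. Taking the trace to the $s_2$-line, we see that the residues on the branches through $l$ add up to $\rho_l(\sigma)(t,1)$. Hence $\sum_l\rho_l(\sigma)=0$.

For $\sigma=y_l^2$ this says that the coefficient of $\zeta$ in $\epsilon$ has no linear term. For $\sigma=y_iy_j$ it gives $m_{ij}+m_{ji}=0$. For $\sigma=y_iy_jy_k$ it then gives \eqref{eq:residue}.
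\end{proof}

\subsection{The equations for a triple cover}
Suppose that an automorphism $g$ of order three acts freely on an admissible $\Xt$, with $gx_1=\omega x_1$ and $gx_2=\omega^2x_2$. Then $X=\Xt/g$ has $K^2=2$ and $p_g=q=0$. Label the base points $P_i,Q_i$ ($i\in\Z/3\Z$) and choose the sections so that $gy_{P_i}=y_{P_{i+1}}$ and $gy_{Q_i}=y_{Q_{i+1}}$. All expansions are determined by those at $P_0$ and $Q_0$. At $P_0$ put $\lambda_{P_0}=9\mu$ and
\begin{align*}
u_\alpha&=3\sum_{i\ne0}\omega^{-\alpha i}m_{P_iP_0}, & v_\beta&=\sum_j\omega^{-\beta j}m_{Q_jP_0},\\
U_\alpha&=3\sum_{i\ne0}\omega^{-\alpha i}n_{P_iP_0}, & V_\beta&=\sum_j\omega^{-\beta j}n_{Q_jP_0}.
\end{align*}
Define $\mu',u',v',U',V'$ by exchanging $P$ and $Q$. By equivariance and skew-symmetry, $m$ is given by two vectors $(a,b,p,q,r)$ and $(\bar a,\bar b,\bar p,\bar q,\bar r)$:
\begin{equation}\label{eq:m}
\begin{aligned}
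9m_{P_iP_l}&=a(\omega^l-\omega^i)x_1+\bar a(\omega^{2l}-\omega^{2i})x_2,\\
9m_{Q_iQ_l}&=b(\omega^l-\omega^i)x_1+\bar b(\omega^{2l}-\omega^{2i})x_2,\\
3m_{Q_jP_l}&=(p\omega^l+q\omega^j+r\omega^{2j+2l})x_1+(\bar p\omega^{2l}+\bar q\omega^{2j}+\bar r\omega^{j+l})x_2 .
\end{aligned}
\end{equation}
Equivalently,
\begin{align*}
u&=(ax_1+\bar ax_2,\,-ax_1,\,-\bar ax_2), & v&=(px_1+\bar px_2,\ qx_1+\bar rx_2,\ rx_1+\bar qx_2),\\
u'&=(bx_1+\bar bx_2,\,-bx_1,\,-\bar bx_2), & v'&=-(qx_1+\bar qx_2,\ px_1+\bar rx_2,\ rx_1+\bar px_2).
\end{align*}
Say that a form has \emph{weight} $k$ if $g$ multiplies it by $\omega^k$. There is a unique way to add quadratic forms in $x_1,x_2$ to $y_{P_0}$ and $y_{Q_0}$ so that $V_\beta$ and $V'_\beta$ have no term of weight $\beta$. Then we can write
\begin{gather*}
V=(A_0x_1^2+\bar A_0x_2^2,\ \ A_1x_1^2+Mx_1x_2,\ \ \bar Mx_1x_2+\bar A_1x_2^2),\\
U_\alpha=N_\alpha x_1^2+W_\alpha x_1x_2+\bar N_{-\alpha}x_2^2,\qquad \textstyle\sum N_\alpha=\sum W_\alpha=\sum\bar N_\alpha=0,
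\end{gather*}
and likewise with primes. We call the choice of $\Xt$, $g$, the labels, and such normalized sections a \emph{framing} of $X$. The framings of $X$ form finitely many orbits of the torus $(\C^*)^4$ which rescales $x_1,x_2,y_{P_0},y_{Q_0}$.

Put $Y_\alpha=\sum\omega^{-\alpha i}y_{P_i}$ and $Z_\beta=\sum\omega^{-\beta j}y_{Q_j}$. By \eqref{eq:fourier}, the products $y_iy_jy_k$ with distinct indices span the same space as $e_\alpha(Y)Z_\beta$, $E(Y)$, $e_\alpha(Z)Y_\beta$, $E(Z)$. For a section of weight $k$, the sum of the $\rho_l$ over an orbit is three times the weight $k$ part of $\rho_{P_0}$ or $\rho_{Q_0}$. So \eqref{eq:residue} says that
\[
u_\alpha V_\beta+U_\alpha v_\beta+[v',V']_\alpha+\mu\,e_\alpha(u)v_\beta+3\mu'e_\alpha(v')u'_\beta
\]
has no term of weight $\beta-\alpha$, that $\sum u_\alpha U_\alpha+9\mu'E(v')$ has no term of weight $0$, and that the same holds with $P$ and $Q$ exchanged. The coefficients of $x_1^3$ give
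\begin{align}
aA_0+pN_0-2qA'_0+rA'_1+\mu a^2p+3\mu'b(q^2-pr)&=0,\tag{$C_0$}\\
-aA_1+qN_1+rA'_0-2pA'_1+\mu a^2q-3\mu'b(p^2-qr)&=0,\tag{$C_1$}\\
rN_2+pA'_0+qA'_1+\mu a^2r&=0,\tag{$C_2$}\\
a(N_0-N_1)-9\mu'E(p,q,r)&=0,\tag{$C_3$}
\end{align}
and the coefficients of $x_1^2x_2$ give
\begin{align}
&aM+\bar aA_1+\bar rN_0+qW_0+rM'+p\bar M'-2\bar qA'_0+\bar pA'_1\notag\\
&\qquad+\mu a(a\bar r+\bar aq)-3\mu'b(2q\bar q-p\bar p-r\bar r)=0,\tag{$L_0$}\\
&-a\bar M+\bar qN_1+rW_1-2pM'+q\bar M'+\bar pA'_0-2\bar rA'_1\notag\\
&\qquad+\mu a(a\bar q+\bar ar)-3\mu'\bar b(p^2-qr)=0,\tag{$L_1$}\\
&-\bar aA_0+\bar pN_2+pW_2+qM'-2r\bar M'+\bar rA'_0+\bar qA'_1\notag\\
&\qquad+\mu a(a\bar p+\bar ap)+3\mu'\bigl(\bar b(r^2-pq)+b(2r\bar p-q\bar r-p\bar q)\bigr)=0.\tag{$L_2$}
\end{align}
The other equations, denoted $\bar C_i,C_i',\bar C_i',\bar L_i,L_i',\bar L_i'$, come from two commuting symmetries.
\begin{itemize}
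\item The \emph{bar} exchanges barred and unbarred letters, exchanges $W_1,W_1'$ with $W_2,W_2'$, and fixes $\mu,\mu',W_0,W_0'$.
\item The \emph{prime} exchanges primed and unprimed letters, and replaces $(a,b,p,q,r)$ by $(b,a,-q,-p,-r)$, and likewise for the barred vector.
\end{itemize}
Let $\mathcal{S}$ be the reduced affine scheme of all solutions $(\lambda,m,n)$ of these $28$ equations. The cubic \eqref{eq:H} enters as follows.

\begin{lemma}\label{lem:H}
Where $abr\ne0$, the equations $C_2,C_3,C_0',\dots,C_3'$ express $A',N,N'$ linearly in terms of $A_0,A_1,\mu,\mu'$. The equations $C_0,C_1$ then become
\[
h\cdot(A_0+\ell_0)=h\cdot(A_1+\ell_1)=0,
\]
where $\ell_0,\ell_1$ are linear forms in $\mu,\mu'$ with regular coefficients.
\end{lemma}

\begin{proof}
Solve $C_2',C_3'$ for $N'$, then $C_0',C_1'$ for $A'$, and then $C_2,C_3$ for $N$. If $\mu=\mu'=0$, the equations for $A$ and $A'$ are
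\[
aA+\Sigma A'=0,\qquad bA'+\operatorname{adj}(\Sigma)A=0,\qquad
\Sigma=\begin{pmatrix}\frac{p^2}{2r}-2q& r+\frac{pq}{2r}\\[2pt] -r-\frac{pq}{2r}&2p-\frac{q^2}{2r}\end{pmatrix}.
\]
As $\det\Sigma=E(p,q,r)/r$, eliminating $A'$ leaves $-(h/br)A=0$. The terms in $\mu,\mu'$ are also divisible by $h$, because on $h=0$ all eight equations are satisfied by
\begin{align*}
A&=-\tfrac32\mu a\,(p,-q), & N&=\tfrac12\mu a^2(1,1,-2)+\tfrac92\mu'br\,(1,-1,0),\\
A'&=\tfrac32\mu'b\,(q,-p), & N'&=\tfrac12\mu'b^2(1,1,-2)-\tfrac92\mu ar\,(1,-1,0).\qedhere
\end{align*}
\end{proof}

Let $\widehat H\subset\C^5$ be the cone over $H$. For $m\in\widehat H\times\widehat H$ with $abr\,\bar a\bar b\bar r\ne0$, what remains is the system $\mathcal{L}(m)$ of the twelve equations $L_i,\bar L_i,L_i',\bar L_i'$. It is homogeneous linear in the fourteen unknowns
\[
\mu,\ \mu',\ A_0,\ A_1,\ \bar A_0,\ \bar A_1,\ M,\ \bar M,\ M',\ \bar M',\ W_1,\ W_2,\ W_1',\ W_2' .
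\]

\begin{lemma}\label{lem:X0}
For a suitable framing, $X_0$ has $\mu=\mu'=0$, $A\ne0$, $\bar A\neq0$, and $m$ equal to
\[
m_*\colon\quad(a,b,p,q,r)=(\tfrac92,1,1,0,2),\qquad(\bar a,\bar b,\bar p,\bar q,\bar r)=(1,1,0,0,1).
\]
\end{lemma}

\begin{proof}
All base points are singular, so $\mu=\mu'=0$. We can take $y_{Q_j}=x_2^2z_j$. By \eqref{eq:expansion}, on the $(-4)$-curve $B_l$ we have $y_j/x_2^2=n_{jl}(t,1)+m_{jl}(t,1)\,\zeta/s_2$, and $(\zeta/s_2)^2$ is a quadratic polynomial in $t$. So $\zeta/s_2$ is a constant multiple of the $\xi$ in \eqref{eq:BQ} or \eqref{eq:BP}, and we can read off $u'$, $v$ and $V$. After rescaling $y_{P_0}$ and $y_{Q_0}$, we get the stated values of $b,p,q,r,\bar b,\bar p,\bar q,\bar r$, together with $A=c(-4,-24)$ and $\bar A=c(12,8)$ for some $c\ne0$. The equations $C_i'$ and $\bar C_i'$ give $A'=c(-40,14)$ and $\bar A'=c(8,-12)$. Then $C_1$ and $\bar C_1$ give $a=9/2$ and $\bar a=1$.
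\end{proof}

\subsection{Recovering the surface}
Evaluate $m_{ij}$ and $n_{ij}$ at $(t,1)$, so that they lie in $\C(t)$, and assume that no $m_{ij}$ is zero. For a triple $T=(i,j,k)$ of distinct base points and $l\notin T$ put
\[
\Theta_T=\frac{y_iy_j}{m_{ij}}+\frac{y_jy_k}{m_{jk}}+\frac{y_ky_i}{m_{ki}},\qquad
\Phi_T^l=\frac{m_{il}m_{jl}}{m_{ij}}+\frac{m_{jl}m_{kl}}{m_{jk}}+\frac{m_{kl}m_{il}}{m_{ki}} .
\]
The $\Theta_T$ span a space of dimension $10$. Let $T_1=(Q_0,Q_1,Q_2)$ and $T_2=(P_0,Q_0,Q_1)$. We call $m$ \emph{nondegenerate} if no $m_{ij}$ is zero and
\begin{equation}\label{eq:R}
\Phi_{T_1}^{P_1}\Phi_{T_2}^{P_2}\ne\Phi_{T_1}^{P_2}\Phi_{T_2}^{P_1}\quad\text{in }\C(t).
\end{equation}
This is an open condition.

Let $X$ be framed with $m$ nondegenerate, and let $C$ be the generic canonical curve $x_1=tx_2$ of $\Xt$, defined over $\C(t)$. Since $H^1(K)=0$, the sections $w=x_2^2$ and $y_i$ form a basis of $H^0(C,2K)$. They define a morphism $C\to\PP^6$.

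At a base point $l$ we set $y_l=1$. The maximal ideal $\mm$ of $C$ at $l$ is generated by $w=s_2^2$ and $\tau=s_2\zeta$, and
\[
\tau^2\equiv\lambda_lw,\qquad y_j\equiv m_{jl}\tau+n_{jl}w\pmod{w\mm}.
\]
So the morphism is an embedding near each base point, and $w=0$ has length two there. No other point has the same image as a base point, so the morphism is birational onto its image. The congruences also show that $\Theta_T/w$ is a regular section of $2K$ on $C$, and they give its values at the base points. We obtain the equations
\begin{equation}\label{eq:quadrics}
\Theta_T=w\sum_l\Gamma_T^ly_l+D_Tw^2
\end{equation}
for some $D_T\in\C(t)$, where
\[
\Gamma_T^l=\lambda_l\Phi_T^l\quad(l\notin T),\qquad
\Gamma^i_{(i,j,k)}=\frac{n_{ji}}{m_{ij}}+\frac{n_{ki}}{m_{ki}}+\lambda_i\frac{m_{ji}m_{ki}}{m_{jk}} .
\]
The constants $D_T$ are determined as well.

\begin{lemma}\label{lem:rigid}
The quadrics \eqref{eq:quadrics} generate the ideal of $C$ locally at $P_0,P_1,P_2$. Let $C^*\subset\PP^6$ be a subscheme, over an extension of $\C(t)$, which satisfies \eqref{eq:quadrics} with constants $D_T^*$ in place of $D_T$. Suppose that at these three points $w$ is a nonzerodivisor on $C^*$ and cuts out a scheme of length two. Then $D_T^*=D_T$ for all $T$.
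\end{lemma}

\begin{proof}
Fix $l\in\{P_0,P_1,P_2\}$. Let $(\OO,\mm)$ be the local ring of $\PP^6$ at $l$, and let $J\subset\OO/(w)$ be generated by the $\Theta_T$. The linear parts of the $\Theta_T$ with $l\in T$ define the line spanned by $(m_{jl})_j$. For $l\notin T$, the quadratic form $\Theta_T$ takes the value $\Phi^l_T$ on this vector. By \eqref{eq:R} and the symmetry $g$, one of these values is nonzero. So $J$ has colength two and contains $\mm^2$. As $w$ is a nonzerodivisor, Nakayama's lemma shows that the local ideals $I$ and $I^*$ of $C$ and $C^*$ are generated by their respective quadrics $F_T$ and $F_T^*=F_T-\delta_Tw^2$, where $\delta_T=D_T^*-D_T$.

Let $T,T'$ be two triples which avoid $l$. The quadratic form $\Phi^l_{T'}\Theta_T-\Phi_T^l\Theta_{T'}$ vanishes on the line above, so it lies in $\mm J+\mm^3=\mm J$. Thus there is a relation $\sum_Rc_RF_R=wf$ in $\OO$, in which $c_T(l)=\Phi^l_{T'}$, $c_{T'}(l)=-\Phi_T^l$, and the other $c_R$ vanish at $l$. Then $f\in I$ and
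\[
f-w\sum c_R\delta_R\in I^*\subset I+(w^2).
\]
It follows that $\sum c_R\delta_R$ vanishes at $l$. Hence there is a constant $\beta_l$ with $\delta_T=\beta_l\Phi_T^l$ whenever $l\notin T$.

By \eqref{eq:R} we get $\beta_{P_1}=\beta_{P_2}=0$, and the image of \eqref{eq:R} under $g$ gives $\beta_{P_0}=0$. So $\delta_T=0$ except possibly for $T=(P_0,P_1,P_2)$. This last $\Theta_T$ is the sum of the three $\Theta_{(P_i,P_{i+1},Q_0)}$. The $F_T$ satisfy the same relation, since $w$ and the $y_i$ are linearly independent on $C$. So $\delta_Tw^2\in I^*$, and $\delta_T=0$.
\end{proof}

\begin{theorem}\label{thm:torelli}
Between two framed surfaces with the same invariants $(\lambda,m,n)$ and nondegenerate $m$, there is a unique isomorphism.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rigid} the two generic canonical curves have the same image in $\PP^6$. So there is a unique birational map between the triple covers which preserves $t$ and all $y_i/x_2^2$, and it commutes with $g$. It is an isomorphism of the minimal resolutions, since their canonical classes are nef. It matches the exceptional $(-4)$-curves, which are the polar curves of the $y_i/x_2^2$ on which $t$ is not constant. As $K$ is ample, it is an isomorphism of the covers. It multiplies the $x_i$ by a constant $k$ and the $y_i$ by $k^2$. Such a change multiplies $m$ by $k$, so $k=1$.
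\end{proof}

\section{Numerical Campedelli surfaces with torsion $\Z/3\Z$}

In Section~\ref{sec:computation} we will prove the following.

\begin{proposition}\label{prop:computation}
\textup{(a)} The system $\mathcal{L}(m_*)$ has rank $12$. On its plane of solutions $\mu'=3\mu$, and $\mu$ is not identically zero.

\textup{(b)} For general $m\in\widehat H\times\widehat H$, the system $\mathcal{L}(m)$ has exactly one solution for each value of $(\mu,\mu')$.

\textup{(c)} The matrix $m_*$ is nondegenerate.
\end{proposition}

Consider the open subset of $\mathcal{S}$ where $abr\,\bar a\bar b\bar r\ne0$, and where the vector $A+\ell$ of Lemma~\ref{lem:H} and its barred analogue are nonzero. On this subset $m\in\widehat H\times\widehat H$. Let $\mathcal{S}^\circ$ be the smaller open subset where, in addition, $m$ is nondegenerate and $\mathcal{L}(m)$ has rank $12$. By Lemma~\ref{lem:X0} and Proposition~\ref{prop:computation} it contains the invariants of $X_0$. It is open in a vector bundle of rank two over a smooth open subset of $\widehat H\times\widehat H$. Thus $\mathcal{S}^\circ$ is smooth and irreducible of dimension $10$.

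Let $\mathcal{N}$ be the reduced moduli space of framed surfaces with invariants in $\mathcal{S}^\circ$. It is a $(\C^*)^4$-bundle over a stack which is \'etale over the reduced moduli stack of stable surfaces, or an open subset of such a bundle. By Theorem~\ref{thm:torelli} its objects have no automorphisms, so it is an algebraic space of finite type.

\begin{theorem}\label{thm:open}
The invariants define an open immersion $\mathcal{N}\to\mathcal{S}^\circ$ with dense image.
\end{theorem}

\begin{proof}
The space $\mathcal{N}$ contains $X_0$, and the map is injective by Theorem~\ref{thm:torelli}. Let $X\in\mathcal{N}$ have $k$ points $\frac14(1,1)$, and let its minimal resolution $X'$ have $\rho$ exceptional $(-2)$-curves. If $D$ is the reduced exceptional divisor, then $H^i(\mathcal{T}_X)=H^i(\mathcal{T}_{X'}(-\log D))$; see \cite[\S2]{LP07}. Since $K_{X'}^2=2-k$ and $H^0(\mathcal{T}_X)=0$, Riemann--Roch gives
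\[
h^1(\mathcal{T}_X)-h^2(\mathcal{T}_X)=10-2(2-k)-3k-\rho=6-k-\rho .
\]
The $\Q$-Gorenstein deformation spaces of the singularities are smooth of total dimension $k+\rho$, and the local-to-global obstructions lie in $H^2(\mathcal{T}_X)$; see Hacking~\cite[\S3]{Hacking}. So the $\Q$-Gorenstein deformation space of $X$ has dimension at least $6$.

Hence every component of $\mathcal{N}$ has dimension at least $10$. By injectivity there is only one component, and it maps birationally to $\mathcal{S}^\circ$. Zariski's main theorem completes the proof.
\end{proof}

The points of $\mathcal{N}$ with $\mu\mu'\ne0$ are canonical models of numerical Campedelli surfaces. Their image in the moduli space is open, irreducible and six dimensional. We define $\mathfrak{M}$ to be its closure. It is an irreducible component.

\begin{corollary}\label{cor:main}
For general $m\in\widehat H\times\widehat H$, solve $\mathcal{L}(m)$ with $\mu=\mu'=1$. There is a unique numerical Campedelli surface with these invariants, and the quadrics \eqref{eq:quadrics} determine a birational model of its triple cover. This defines a dominant, generically finite rational map $H\times H\dashrightarrow\mathfrak{M}$.
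\end{corollary}

\begin{proof}
Multiplying $y_l$ by $c$ divides $\lambda_l$ by $c^3$. So every general surface in $\mathfrak{M}$ has a framing with $\mu=\mu'=1$. By Theorem~\ref{thm:open} and Proposition~\ref{prop:computation}(b), these framed surfaces form a space birational to $\widehat H\times\widehat H$. The rescaling $(x_1,x_2,y_i)\mapsto(\alpha^3x_1,\beta^3x_2,\alpha^2\beta^2y_i)$ preserves $\mu$ and $\mu'$. It multiplies the two vectors of $m$ by $\alpha^{-2}\beta$ and $\alpha\beta^{-2}$, which are arbitrary nonzero constants. So the surface depends only on the point of $H\times H$. Both $H\times H$ and $\mathfrak{M}$ have dimension $6$.
\end{proof}

\begin{corollary}\label{cor:lines}
For general $m$, the projective line of solutions of $\mathcal{L}(m)$ defines a rational curve in $\mathfrak{M}$. The surfaces at $\mu=0$ and at $\mu'=0$ have one point $\frac14(1,1)$ and otherwise only rational double points. Their minimal resolutions are numerical Godeaux surfaces with torsion $\Z/3\Z$.
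\end{corollary}

\begin{proof}
The rescaling $(x_i,y_j)\mapsto(c^2x_i,c^3y_j)$ fixes $m$ and divides $(\lambda,n)$ by $c$. So proportional solutions give the same surface. By Proposition~\ref{prop:computation}(a), each of the equations $\mu=0$ and $\mu'=0$ defines a line subbundle near $m_*$. Both subbundles meet $\mathcal{N}$, at $X_0$, so their general points lie in $\mathcal{N}$. By (b) they are distinct for general $m$. At these points exactly one orbit of base points is singular. The resolution of $X$ then has nef canonical class, $K^2=1$, $p_g=0$ and an \'etale cyclic triple cover. The torsion group of a numerical Godeaux surface has order at most $5$; see \cite{Reid}. So it is $\Z/3\Z$.
\end{proof}

\subsection{The algebraic fundamental group}

\begin{proposition}\label{prop:pi1}
The surfaces in $\mathfrak{M}$ have $\pi_1^{\mathrm{alg}}=\Z/3\Z$.
\end{proposition}

\begin{proof}
It suffices to treat one $X\in\mathcal{N}$ with $\mu\mu'\ne0$. Its curve $C$, taken over the algebraic closure of $\C(t)$, is smooth of genus $7$, and $C\to\PP^6$ is the canonical map. The curve is not hyperelliptic, because this map is birational. It is not trigonal, because it is cut out by quadrics near $P_0$. The equations \eqref{eq:quadrics} span the ten quadrics containing it.

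Suppose the group is larger than $\Z/3\Z$. By Reid's bound it has order $6$ or $9$, so $\Xt$ has a nontrivial torsion line bundle $\sigma$. Then $h^0(K+\sigma)\ge3$ and $h^0(\sigma)=0$, so $C$ has a $g^2_6$. A canonical curve of genus $7$ with a $g^2_6$ and no $g^1_3$ is the intersection of a quadric $G=0$ with an arithmetically Cohen--Macaulay surface of degree $6$ defined by nine quadrics. This surface is a possibly singular del Pezzo surface or an elliptic cone; see Schreyer~\cite[\S6]{Schreyer}.

Let $C^*$ be the intersection of the same surface with $G+w^2=0$. It has the same hyperplane section $w=0$ as $C$, and the same quadrics modulo $w^2$. By Lemma~\ref{lem:rigid} it lies on every quadric containing $C$. Then $w^2$ vanishes on $C^*$, which is absurd.
\end{proof}

\section{The linear system at the special point}\label{sec:computation}

\begin{proof}[Proof of Proposition~\ref{prop:computation}]
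(a) At $m_*$ the equations of type $C$ give
\begin{align*}
N_0&=\tfrac12(A_1-A_0)+\tfrac{27}4\mu+9\mu', & N_0'&=\tfrac14A_1-\tfrac{81}2\mu+\tfrac12\mu',\\
A_0'&=2A_1-2A_0-\tfrac{27}2\mu, & A_1'&=-2A_0-\tfrac14A_1-\tfrac{27}2\mu-\tfrac32\mu',\\
\bar N&=\tfrac12(\mu+9\mu',\,\mu-9\mu',\,-2\mu), & \bar N'&=\tfrac12(\mu'-9\mu,\,\mu'+9\mu,\,-2\mu'),
\end{align*}
and $\bar A'=(\bar A_1,-\bar A_0)$. The equations $\bar L_2,\bar L_2',\bar L_0,\bar L_0'$ give
\begin{align*}
M&=\bar A_0+\bar A_1-\tfrac{27}4\mu, & M'&=-\tfrac94\bar A_0+\bar A_1+\tfrac92\mu',\\
\bar M&=\bar A_0-\tfrac94\bar A_1+6\mu-9\mu', & \bar M'&=-\tfrac94\bar A_1-9\mu-6\mu'.
\end{align*}
The equation $L_1$ determines $W_1$, which occurs nowhere else. From $\bar L_1,L_1',\bar L_1'$ we get
\begin{gather*}
W_2=-3\bar A_0-\tfrac{45}4\mu,\qquad W_1'=A_1-\tfrac12\bar A_0+\tfrac94\bar A_1+\tfrac92\mu+\tfrac{13}2\mu',\\
W_2'=\tfrac94\bar A_0+3\bar A_1-\tfrac92\mu-7\mu'.
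\end{gather*}
The remaining equations $8L_0,4L_2,4L_2',4L_0'$ have, in the unknowns $A_0,A_1,\bar A_0,\bar A_1,\mu,\mu'$, the matrix
\[
\begin{pmatrix}
-4&12&0&34&-99&144\\
-12&8&-12&36&63&144\\
4&-8&12&-40&171&-144\\
-8&2&-10&17&270&0
\end{pmatrix}.
\]
Its upper left $3\times3$ minor is $1152$. The combination of its rows with coefficients $7,-14,1,18$ is $1152(3\mu-\mu')$. This proves (a).

(b) Since $\widehat H\times\widehat H$ is irreducible, it suffices to find one $m$ for which there is no nonzero solution with $\mu=\mu'=0$. Change $m_*$ by setting $\bar a=\bar b=-1$. The same elimination gives $\bar A'=(-\bar A_1,\bar A_0)$ and
\begin{gather*}
M=\bar A_0,\quad M'=-\tfrac94\bar A_0-\bar A_1,\quad\bar M=2\bar A_0+\tfrac94\bar A_1,\quad\bar M'=\bar A_0-\tfrac94\bar A_1,\\
W_2=3\bar A_0+\bar A_1,\quad W_1'=A_1-\tfrac32\bar A_0,\quad W_2'=3\bar A_1-\tfrac94\bar A_0 .
\end{gather*}
The equations $4L_0,L_2,L_2',L_0'$ now have, in the unknowns $A_0,A_1,\bar A_0,\bar A_1$, the matrix
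\[
\begin{pmatrix}
-2&-2&4&-17\\
-1&2&-1&10\\
-3&2&7&9\\
2&1&-8&2
\end{pmatrix},
\]
whose determinant has absolute value $208$.

(c) By \eqref{eq:m} no entry of $m_*$ is zero. By \eqref{eq:fourier} and \eqref{eq:m}, the form $(t^3-1)\Theta_{T_1}$ is a constant multiple of $te_0(Z)+e_1(Z)+t^2e_2(Z)$. The latter takes the value $(2t^2-1)^2$ at $v=(t,1,2t)$. Applying $g$, we find that at $t=-1/3$ the ratio $\Phi^{P_1}_{T_1}/\Phi^{P_2}_{T_1}$ is a root of unity times
\[
\left(\frac{2\omega-9}{2\omega^2-9}\right)^2 .
\]
At $t=-1/3$ the entry $m_{P_0Q_0}$ vanishes, and the other two denominators of $\Phi^l_{T_2}$ do not. So the value of $\Phi^{P_1}_{T_2}/\Phi^{P_2}_{T_2}$ there is
\[
\frac{m_{P_0P_1}m_{Q_0P_1}}{m_{P_0P_2}m_{Q_0P_2}}=-\frac{1+5\omega}{1+5\omega^2}.
\]
The numbers $2\omega-9$ and $2\omega^2-9$ are non-associate primes of $\Z[\omega]$ of norm $103$, while $1+5\omega$ has norm $21$. So the two ratios differ, and \eqref{eq:R} holds.
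\end{proof}

\end{document}
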